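# Endpoint Besov regularity in time of local times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boufoussi and Nachit stated that the local time of an $\alpha$-locally nondeterministic process in $\mathbb R^d$ belongs, as a function of time, to $B^{1-d\alpha}_{p,\infty}$. We obtain the optimal space $B^{1-d\alpha+d\alpha/p}_{p,\infty}$, uniformly in the level and with no logarithmic loss, for three classes of processes that together contain all their examples. Under $\alpha$-local nondeterminism alone, without their moment hypothesis, the same bound holds in all moments, and almost surely up to a factor $\log^\varepsilon(1/h)$. This factor is best possible. The example showing this also disproves the uniform estimate of Boufoussi and Nachit in its stated generality.

## 1. Introduction

Let $X=(X_t)_{t\in[0,1]}$ be a jointly measurable process in $\mathbb R^d$. Fix $0<\alpha<1/d$ and put
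$$\kappa=d\alpha,\qquad \beta=1-\kappa,\qquad s_p=\beta+\kappa/p .$$
Write $L(x,I)$ for the local time on an interval $I$, and set $L(x,t)=L(x,[0,t])$ and $L^*(I)=\sup_xL(x,I)$. For $1\le p<\infty$ and $0<h\le1/2$, define
$$U_p(h)=h^{-\beta}\Big(\int_0^{1-h}L^*([r,r+h])^p\,dr\Big)^{1/p},$$
$$V_p(x,h)=h^{-s_p}\Big(\int_0^{1-h}L(x,[r,r+h])^p\,dr\Big)^{1/p},$$
$$Q_p(h)=U_p(h)+\sup_xV_p(x,h).$$
For $p>1$, the function $L(x,\cdot)$ belongs to $B^{s_p}_{p,\infty}$ exactly when $\sup_hV_p(x,h)<\infty$.

We use three hypotheses. Put $\psi(v)=\prod_{k=1}^d(1+v_k^2)^{-1}$ for $v\in\mathbb R^d$.

**(N)** For each $M\ge2$ there are $K_M,\varepsilon_M>0$ with the following property. If $0<t_1<\dots<t_M<1$, $t_M-t_1<\varepsilon_M$ and $g_l=t_l-t_{l-1}$, then for all $v_2,\dots,v_M\in\mathbb R^d$,
$$\Big|\mathbb E\exp\Big(i\sum_{l=2}^Mv_l\cdot(X_{t_l}-X_{t_{l-1}})\Big)\Big|\le K_M\prod_{l=2}^M\psi(g_l^\alpha v_l).$$

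**(H)** $X$ is continuous, and $\mathbb E|X_t-X_s|^{p_0}\le K|t-s|^{\alpha p_0}$ for some $p_0>1/\alpha$.

**(C)** $X$ is progressively measurable for a complete filtration $(\mathcal F_t)$, and there are constants $K$ and $\theta\in(0,1]$ with the following property. For all $s<t$, the conditional law of $(t-s)^{-\alpha}X_t$ given $\mathcal F_s$ a.s. has a density that is bounded by $K$ and is $\theta$-Hölder with constant $K$.

The $\alpha$-local nondeterminism ($\alpha$-LND) of [1, 2] also includes the increment from $t_0=0$ to $t_1$. It bounds the characteristic function by a constant times $\prod_{l,k}(g_l^\alpha|v_{l,k}|)^{-n_{l,k}}$, for arbitrary integers $n_{l,k}\ge0$. It implies (N): take $n_{1,k}=0$, let $v_1\to0$, and choose the other exponents in $\{0,2\}$.

### Previous results

Theorem 1.1 of Boufoussi and Nachit [1] asserts that $\alpha$-LND and (H) imply, almost surely and for all $p<\infty$,
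$$\sup_hU_p(h)<\infty,\tag{1}$$
and consequently
$$L(x,\cdot)\in B^{\beta}_{p,\infty}\quad\text{for all }x.\tag{2}$$

The other general results I know of are moduli of continuity. Sottinen, Sönmez and Viitasaari [3] assume a version of (N) with $K_M\le K^MM^{\alpha\vartheta M}$, together with quantitative bounds on all moments of the increments. They prove that
$$L^*(I)=O\big(h^\beta\log^{\alpha(d+\vartheta)}(1/h)\big)$$
uniformly over intervals of length $h$. This extends Xiao's result [4] for strongly locally nondeterministic Gaussian processes. It was extended to Riesz potentials of occupation measures in [5]. For systems of nonlinear stochastic heat equations, [2] gives $L^*(I)=O(h^{\beta-\varepsilon})$.

Since $L(x,\cdot)$ is monotone, $V_1(x,h)\le L(x,1)$. Interpolating this with the moduli above already produces the index $s_p$, but with a loss. The loss is $h^{-\varepsilon}$ in the setting of [1, 2], and a fixed positive power of $\log(1/h)$ in that of [3]. The results below remove it, or determine exactly how much of it must remain.

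### New results

**Theorem 1.** Assume only (N). Then $X$ has a jointly continuous local time, and
$$\sup_h\mathbb E\,Q_p(h)^n<\infty\qquad\text{for all }1\le p,n<\infty .$$
Almost surely, $Q_p(h)=o(\log^\varepsilon(1/h))$ as $h\to0$, for all $p<\infty$ and $\varepsilon>0$.

In particular, (2) holds without (H), and with $\beta$ replaced by any $s<s_p$.

**Theorem 2 (endpoint).** Assume (N), (H), and one of the following:

1. $X$ is a centred Gaussian process;
2. $K_M\le K^M$ and $\varepsilon_M=1$ for all $M$.

Then almost surely $\sup_hQ_p(h)<\infty$ for all $p<\infty$. Thus (1) holds, and
$$\sup_{x\in\mathbb R^d}\|L(x,\cdot)\|_{B^{1-d\alpha+d\alpha/p}_{p,\infty}}<\infty\qquad(1<p<\infty).$$

Case 1 needs neither strong local nondeterminism nor any control of $K_M$. It contains the whole Gaussian class of [1, §4.1], including bifractional Brownian motion. Case 2 contains the class $\vartheta=0$ of [3].

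Let $\mathcal D_j$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-j}$. For any interval $I$, put $Z_I=|I|^{-\beta}L^*(I)$.

**Theorem 3 (Besov–Orlicz endpoint).** Assume only (C). Then $X$ has a jointly continuous local time, and there is a deterministic $c>0$ such that almost surely
$$\limsup_{j\to\infty}\ 2^{-j}\sum_{I\in\mathcal D_j}e^{cZ_I^{1/\kappa}}\le2,\tag{3}$$
$$\limsup_{j\to\infty}\ \sup_x\Big(\sum_{I\in\mathcal D_j}L(x,I)\,e^{c(2^{j\beta}L(x,I))^{1/\kappa}}-2L(x,1)\Big)\le0 .\tag{4}$$
Consequently, almost surely,
$$\sup_{p\ge1}\ \sup_h\ p^{-\kappa}Q_p(h)<\infty .\tag{5}$$

Hypothesis (C) holds for fractional Brownian motion, and for real symmetric stable Lévy processes of index $1/\alpha>1$. We check in §5 that it holds for the nonlinear stochastic heat systems of [1, §4.2]. For these, a single term of (3) improves the modulus $h^{1-d/4-\varepsilon}$ of [2] to $h^{1-d/4}\log^{d/4}(1/h)$.

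**Theorem 4 (optimality).**

(a) Suppose $X$ satisfies (H) and has a jointly continuous local time. Then almost surely $\limsup_{h\to0}U_1(h)>0$. Moreover, almost surely, for a.e. $x$ with $L(x,1)>0$ and all $p>1$,
$$\limsup_{h\to0}V_p(x,h)>0.$$
For these $x$, the function $L(x,\cdot)$ lies in no $B^{s_p}_{p,q}$ with $q<\infty$.

(b) Let $w:\mathbb N\to[1,\infty)$ satisfy $\log w(j)=o(\log j)$. There is an $\alpha$-LND process with $X_0=0$, satisfying (H) for every $p_0$, such that almost surely
$$\limsup_{j\to\infty}\frac{U_1(2^{-j})}{w(j)}=\infty,\qquad \limsup_{j\to\infty}\frac{V_p(x,2^{-j})}{w(j)}=\infty .$$
The second assertion holds for a.e. $x$ with $L(x,1)>0$ and all $p>1$.

So the spaces in Theorem 2 and the almost sure rate in Theorem 1 are optimal. Since $U_p\ge U_1$, taking $w=1$ shows that **(1) is false under the hypotheses of [1]**.

One error is in Lemma 3.2 of [1] (arXiv numbering). After the process is recentred at time $d_{j,k}$, the moment formula requires $t_0=d_{j,k}$, but $t_0=0$ is used. This creates the spurious factor $(k-1)^{-d\alpha}$ on which the Borel–Cantelli argument depends. We do not use the theorems of [1].

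## 2. Preliminaries

We write $\|\cdot\|_n$ for the norm of $L^n(\Omega)$ and $|\cdot|_n$ for that of $L^n(\mathbb R^d)$. Put $\Delta_zF=F(\cdot+z)-F$ and $\operatorname{osc}_\rho F=\sup_{|x-y|\le\rho}|F(x)-F(y)|$.

### Dyadic sums

Define
$$T_{j,p}=2^{-j}\sum_{I\in\mathcal D_j}Z_I^p,\qquad S_{j,p}(x)=2^{j(p-1)\beta}\sum_{I\in\mathcal D_j}L(x,I)^p .$$
If $2^{-j-1}<h\le2^{-j}$, then $[r,r+h]$ is covered by two adjacent intervals of $\mathcal D_j$. Since $ps_p=1+(p-1)\beta$, we get
$$U_p(h)\le4T_{j,p}^{1/p},\qquad V_p(x,h)\le4S_{j,p}(x)^{1/p}.\tag{6}$$
For $p\le m$ we have $T_{j,p}\le1+T_{j,m}$ and $S_{j,p}(x)\le L(x,1)+S_{j,m}(x)$. In Theorems 1 and 2 it therefore suffices to treat arbitrarily large integer exponents.

### A Morrey inequality

Given $\gamma\in(0,1)$ and $n\ge4d/\gamma$, set
$$[F]_n^n=\int_{|z|\le1}|z|^{-d-\gamma n/2}|\Delta_zF|_n^n\,dz,\qquad W_n(F)=|F|_n^n+[F]_n^n .$$

**Lemma 5.** There is $C=C(d,\gamma)$ such that, for continuous $F$ and $0<\rho\le1/3$,
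$$\operatorname{osc}_\rho F\le C\rho^{\gamma/4}[F]_n,\qquad |F|_\infty\le C\rho^{-d/n}|F|_n+\operatorname{osc}_\rho F .$$
If $F$ is random and $\mathbb E|\Delta_zF|_n^n\le B^n|z|^{\gamma n}$ for $|z|\le1$, then $\mathbb E[F]_n^n\le CB^n$.

*Proof.* Take two balls with radii in $[r/2,r]$ and centres at distance at most $r\le1/3$. By Jensen's inequality, the averages of $F$ over them differ by at most
$$\Big(Cr^{-2d}\int_{|z|\le3r}|\Delta_zF|_n^n\,dz\Big)^{1/n}\le Cr^{\gamma/2-d/n}[F]_n\le Cr^{\gamma/4}[F]_n .$$
Summing over $r=2^{-k}\rho$ gives the first inequality. For the second, compare $F(x)$ with its average over $B(x,\rho)$. The last assertion follows by integrating in $z$. ∎

### Scaling and existence

For $J=[a,a+\delta]$ put $X^J_t=\delta^{-\alpha}X_{a+\delta t}$, $t\in[0,1]$. This rescaling preserves (H), (C) and the constants $K_M$. If $\delta\le\varepsilon_M$, then $X^J$ satisfies the $M$-point inequality of (N) with no restriction on $t_M-t_1$.

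Let $\phi_\eta$ be the $N(0,\eta^2\mathrm{Id})$ density. Put
$$L^\eta(x,J)=\int_J\phi_\eta(X_t-x)\,dt,\qquad \ell_J^\eta(x)=\int_0^1\phi_\eta(X^J_t-x)\,dt .$$
When $L$ exists, the total local time of $X^J$ is $\ell_J(x)=\delta^{-\beta}L(\delta^\alpha x,J)$. Thus $|\ell_J|_\infty=Z_J$.

**Lemma 6.** Fix $\gamma$. Suppose that for each large even $n$ we have $\mathbb EW_n(\ell_J^\eta)\le C_n$ for all $\eta$ and all sufficiently short dyadic $J$. Then $X$ has a bounded, uniformly continuous local time $L(x,t)$. Moreover $\mathbb EW_n(\ell_J)\le C_n$ for the same $J$, and $\sup_{J\text{ dyadic}}\|Z_J\|_q<\infty$ for every $q<\infty$.

*Proof.* By Fatou's lemma, $\liminf_kW_n(\ell_J^{1/k})<\infty$ a.s. Lemma 5 and the Arzelà–Ascoli theorem then give a bounded Hölder density $\ell_J$ for the occupation measure of $X^J$. Hence $\ell_J^\eta=\phi_\eta*\ell_J\to\ell_J$ uniformly, and the bounds pass to the limit by Fatou's lemma. The finitely many longer dyadic intervals are handled by summation.

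For $n>1/\beta$,
$$\mathbb E\max_{I\in\mathcal D_j}L^*(I)^n\le C2^{j(1-\beta n)}\to0 .$$
The maximum is nonincreasing in $j$, so it tends to $0$ a.s. By monotonicity in $t$, the map $t\mapsto L(\cdot,t)$ extends from the dyadic rationals to $[0,1]$, continuously in the supremum norm. The extension is a local time. ∎

## 3. Proof of Theorem 1

Fix $\gamma\in(0,1/2)$ with $2\alpha\gamma<\beta$. We use Berman's Fourier method [6], but integrate over the level $x$. This removes the need to control the range of $X$. Spatial $L^n$ norms of occupation measures are also used by Romito and Tolomeo [7]. The main point here is that the sums $S_{j,m}$ are Hölder in $x$ uniformly in $j$.

**Proposition 7.** Let $m\ge1$ be an integer, let $n\ge4d/\gamma$ be even, and put $M=mn$. Suppose the $M$-point inequality of (N) holds with $\varepsilon_M=1$. Then
$$F=2^{j(m-1)\beta}\sum_{I\in\mathcal D_j}L^\eta(\cdot,I)^m$$
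satisfies $\mathbb EW_n(F)\le CK_M$, where $C$ depends only on $d,\alpha,\gamma,m,n$.

*Proof.* Put $h=2^{-j}$. Expand $(\Delta_zF)^n$ as $h^{-\beta(M-n)}$ times an integral over $n$ groups of $m$ times, each group lying in one interval of $\mathcal D_j$. Order all the times as $t_1<\dots<t_M$, and let $G_1,\dots,G_n\subset\{1,\dots,M\}$ be the groups. Fourier inversion gives
$$
\begin{aligned}
&\int\prod_{b=1}^n\Delta_z\Big[\prod_{l\in G_b}\phi_\eta(X_{t_l}-\cdot)\Big](x)\,dx\\
&\quad=(2\pi)^{-d(M-1)}\int\prod_{b=1}^n(e^{-iz\cdot w_b}-1)\ e^{-\frac{\eta^2}2\sum_l|u_l|^2}\ e^{i\sum_{l\ge2}v_l\cdot(X_{t_l}-X_{t_{l-1}})}\,dv_2\cdots dv_M .
\end{aligned}\tag{7}
$$
Here $v_1=v_{M+1}=0$, $u_l=v_l-v_{l+1}$ and $w_b=\sum_{l\in G_b}u_l$.

Let $\partial G_b$ be the set of $l\in\{2,\dots,M\}$ such that exactly one of $l-1,l$ belongs to $G_b$. The sum defining $w_b$ telescopes, so
$$|e^{-iz\cdot w_b}-1|\le2|z|^\gamma\sum_{l\in\partial G_b}|v_l|^\gamma .$$
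Each $l$ belongs to at most two of the sets $\partial G_b$, and $\int(1+|v|)^{2\gamma}\psi(v)\,dv<\infty$. By (N), the modulus of the expectation of (7) is therefore at most
$$CK_M|z|^{\gamma n}\prod_{l=2}^Mg_l^{-\kappa}\prod_{b=1}^n\sum_{l\in\partial G_b}g_l^{-\alpha\gamma}.\tag{8}$$

Call $l$ *short* if $t_{l-1}$ and $t_l$ lie in the same interval of $\mathcal D_j$. Split the time domain according to the ordering and the set of short indices. The number of pieces depends only on $M$.

Consider a piece on which the times occupy $r\le n$ intervals. There are $M-r$ short indices. At most $2(n-r)$ groups share their interval with another group, and only those groups have a short index in their boundary. So the products in (8) expand into terms
$$\prod_{l=2}^Mg_l^{-\kappa-\alpha\gamma e_l},\qquad e_l\in\{0,1,2\},\qquad\sum_{l\text{ short}}e_l\le2(n-r).$$
All exponents exceed $-1$. Integrate the short gaps over $[0,h]$, and integrate $t_1$ and the other gaps over $[0,1]$. The result is at most
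$$Ch^{\beta(M-r)-2\alpha\gamma(n-r)}\le Ch^{\beta(M-n)} .$$
Hence $\mathbb E|\Delta_zF|_n^n\le CK_M|z|^{\gamma n}$. The same computation without the differences gives $\mathbb E|F|_n^n\le CK_M$. Now apply Lemma 5. ∎

Apply the proposition with $m=1$ to $X^J$, for short $J$. By Lemma 6, $L$ exists and the $Z_J$ have uniformly bounded moments. Minkowski's inequality gives $\sup_j\|T_{j,m}\|_n<\infty$.

Next fix $m$ and a large even $n$, and choose $j_0$ with $2^{-j_0}\le\varepsilon_{mn}$. Let $S^J$ denote the sums formed from $X^J$. For $j\ge j_0$,
$$S_{j,m}(x)=2^{-j_0\beta}\sum_{J\in\mathcal D_{j_0}}S^J_{j-j_0,m}(2^{j_0\alpha}x).$$
Proposition 7, Fatou's lemma and Lemma 5 give, uniformly in $j\ge j_0$ and $\rho>0$,
$$\big\||S_{j,m}|_\infty\big\|_n\le C,\qquad\|\operatorname{osc}_\rho S_{j,m}\|_n\le C\rho^{\gamma/4}.\tag{9}$$
For $j<j_0$ we have $S_{j,m}\le CL^*([0,1])^m$. With (6), this proves the moment bound of Theorem 1.

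Since $n$ is arbitrary, Markov's inequality and the Borel–Cantelli lemma give $T_{j,m}+|S_{j,m}|_\infty=o(j^\varepsilon)$ a.s., for all $m$ and $\varepsilon>0$. By (6), the proof is complete. ∎

## 4. Proof of Theorem 2

We keep the $\gamma$ of §3.

**Proposition 8.** Under the hypotheses of Theorem 2, let $n\ge4d/\gamma$ be even. There are constants $\lambda,C$ with the following property. If a sufficiently short dyadic interval $J$ is divided into $N=2^k$ equal intervals $I$, with $k\ge1$, then
$$\mathbb P\Big(\frac1N\sum_IZ_I^n>\lambda\Big)\le Ck^{-3}.$$

We may assume that $k$ is large. Constants below do not depend on $J$ or $k$.

### Proof in case 1

We condition on a few principal components of the process. There are enough of them to give concentration, but too few to destroy local nondeterminism on more than a negligible set of intervals.

*Step 1: nondegeneracy.* For $\tau=(t_1<\dots<t_M)$ in the interior of $J$, let
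$$Y_\tau=\big(g_l^{-\alpha}(X_{t_l}-X_{t_{l-1}})\big)_{l=2}^M .$$
By (N), $\exp(-\frac12\operatorname{Var}(a\cdot Y_\tau))\le K_M/(1+|a|^2)$. Taking $|a|^2=eK_M$ and using homogeneity, we find $c_1>0$ such that
$$4c_1|a|\le\|a\cdot Y_\tau\|_2\le C|a|\qquad\text{for all }a\text{ and all }M\le2n.\tag{10}$$
The upper bound follows from (H) and the equivalence of Gaussian moments.

*Step 2: principal components.* Regard $\mathbf X=(X^I_\cdot-X_0^I)_I$ as a Gaussian vector in the Hilbert space with squared norm
$$\frac1N\sum_I\int_0^1|f_I(t)|^2\,dt .$$
Its expected squared norm is bounded, by (H). Write its Karhunen–Loève expansion as $\mathbf X=\sum_i\sqrt{\nu_i}\,\zeta_ie_i$. Here the $e_i$ are orthonormal, the $\zeta_i$ are independent standard Gaussians, and $\nu_1\ge\nu_2\ge\cdots$. Then $\nu_i\le C/i$. Put
$$r=\lfloor\sqrt k\rfloor,\qquad\mathcal V=\operatorname{span}(\zeta_1,\dots,\zeta_r)\subset L^2(\Omega).$$

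*Step 3: few intervals degenerate.* Call $I$ *bad* if there are an $n$-tuple $\tau$ in its interior and a unit vector $a$ such that $\xi_I=a\cdot Y_\tau$ is within distance $c_1$ of $\mathcal V$. Otherwise call $I$ *good*.

For two distinct bad intervals, apply (10) to the concatenation of their tuples, with coefficient zero on the connecting increment. This gives $\|\xi_I-\xi_{I'}\|_2\ge4c_1$. The projections of the $\xi_I$ onto $\mathcal V$ are therefore $2c_1$-separated, and they lie in a ball of radius $C$. By comparison of volumes, there are at most $C^r$ bad intervals.

If $I$ is good, then for every $n$-tuple $\tau$ in its interior,
$$|\mathbb E[e^{ia\cdot Y_\tau}\mid\mathcal V]|\le e^{-c_1^2|a|^2/2}.$$
So, conditionally on $\mathcal V$, the process $X^I$ satisfies the $n$-point inequality of (N) with a fixed constant. Proposition 7 with $m=1$ and Lemma 5 give a constant $\lambda_0$ such that
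$$\mathbb E\big[|\ell_I^\eta|_\infty^n\mid\mathcal V\big]\le\lambda_0\qquad\text{for all good }I\text{ and all }\eta .$$

*Step 4: concentration.* Take $\eta=k^{-1/(8dn+8)}$ and put
$$\Psi=\frac1N\sum_{I\text{ good}}|\ell_I^\eta|_\infty^n .$$
We have $\phi_\eta\le C\eta^{-d}$ and $|\nabla\phi_\eta|\le C\eta^{-d-1}$. Also $|\ell^\eta_I|_\infty$ is unchanged when the path is translated in space. Hence $\Psi$ is a $C\eta^{-dn-1}$-Lipschitz function of $\mathbf X$.

Given $\mathcal V$, it is thus a $C\eta^{-dn-1}r^{-1/2}$-Lipschitz function of $(\zeta_i)_{i>r}$, with mean at most $\lambda_0$. The Gaussian concentration inequality gives
$$\mathbb P(\Psi>\lambda_0+1)\le\exp(-cr\eta^{2dn+2})\le\exp(-c'k^{1/4}).$$
The bad intervals contribute at most $C^{r+1}\eta^{-dn}2^{-k}\le1$ to $N^{-1}\sum_I|\ell^\eta_I|_\infty^n$.

*Step 5: removing the smoothing.* Fix an even $q\ge n$ with $q\gamma/4\ge3(8dn+8)$. By Lemma 5,
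$$|\ell_I-\ell_I^\eta|_\infty\le C\eta^{\gamma/4}W_q(\ell_I)^{1/q}.$$
If $J$ is short enough, then $\mathbb EW_q(\ell_I)\le C$ by §3. The inequalities of Markov and Jensen give
$$\mathbb P\Big(\frac1N\sum_I|\ell_I-\ell_I^\eta|_\infty^n>1\Big)\le C\eta^{q\gamma/4}\le Ck^{-3}.$$
The proposition follows with $\lambda=((\lambda_0+2)^{1/n}+1)^n$. ∎

### Proof in case 2

Formula (7) with $m=1$, and its analogue without differences, express $W_n(\ell^\eta_I)$ as an integral of
$$\exp\Big(i\sum_{l=2}^nv_l\cdot(X^I_{t_l}-X^I_{t_{l-1}})\Big)$$
against a deterministic complex measure $\pi_\eta(dt,dv)$. The proof of Proposition 7 shows that $\int\prod_l\psi(g_l^\alpha v_l)\,d|\pi_\eta|\le C$.

For distinct $I_1,\dots,I_r$, a product of $r$ such exponentials has the form in (N), with $M=rn$ and frequency zero on the connecting gaps. Hence
$$\mathbb E\prod_{b=1}^rW_n(\ell_{I_b}^\eta)\le K^{rn}C^r.$$
By Lemma 5 and Fatou's lemma, $\mathbb E\prod_bZ_{I_b}^n\le\lambda_1^r$, with $\lambda_1$ independent of $r$.

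Take $r=\lfloor\sqrt N\rfloor$ and $\lambda=2\lambda_1+1$. Let $\Sigma$ be the sum of $\prod_bZ_{I_b}^n$ over ordered $r$-tuples of distinct intervals. Then $\mathbb E\Sigma\le(\lambda_1N)^r$. If $\max_IZ_I^n\le\sqrt N$ and $\sum_IZ_I^n>\lambda N$, then
$$\Sigma\ge(\lambda N-r\sqrt N)^r\ge(2\lambda_1N)^r .$$
This event has probability at most $2^{-r}$. Finally,
$$\mathbb P\big(\max_IZ_I^n>\sqrt N\big)\le N^{-1}\sup_I\mathbb EZ_I^{4n}\le C/N.\qquad∎$$

### From Proposition 8 to Theorem 2

Fix $n$ as above. At stage $j$, apply the proposition to every $J\in\mathcal D_{\lfloor\log_2j\rfloor}$, with $k=j-\lfloor\log_2j\rfloor$. There are at most $j$ such intervals, so the total failure probability is $O(j^{-2})$. Almost surely, for all large $j$ and all these $J$,
$$\sum_{I\in\mathcal D_j,\ I\subset J}|I|Z_I^n\le\lambda|J|.\tag{11}$$
Summing over $J$ gives $T_{j,n}\le\lambda$.

By (H) and Kolmogorov's criterion, $X$ is a.s. Hölder of some deterministic order $2b>0$. Put $\rho_j=j^{-b}$. For large $j$, each $X(J)$ has diameter less than $\rho_j$. So if $X(J)$ meets $B(x,\rho_j)$, it is contained in $B(x,2\rho_j)$.

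Since $S_{j,n+1}(y)\le\sum_IL(y,I)Z_I^n$, the occupation formula and (11) give, for every $x$,
$$
\begin{aligned}
\int_{B(x,\rho_j)}S_{j,n+1}(y)\,dy&\le\sum_{I\in\mathcal D_j}Z_I^n\,\big|\{t\in I:X_t\in B(x,\rho_j)\}\big|\\
&\le\lambda\sum_{J:\ X(J)\cap B(x,\rho_j)\ne\emptyset}|J|\\
&\le\lambda\int_{B(x,2\rho_j)}L(y,1)\,dy .
\end{aligned}
$$
Therefore
$$|S_{j,n+1}|_\infty\le2^d\lambda L^*([0,1])+\operatorname{osc}_{\rho_j}S_{j,n+1}.$$
The last term tends to $0$ a.s., by (9) with a moment of order greater than $4/(b\gamma)$. Since $n$ is arbitrarily large, (6) completes the proof. ∎

## 5. Proof of Theorem 3

Decreasing $\theta$ if necessary, assume $\alpha\theta<\beta$. In this section $\gamma=\beta\theta/16$ and $n\ge4d/\gamma$ is an integer. In Steps 1–3, constants do not depend on $n$.

*Step 1: moments.* Let $f\ge0$ with $\int f\le2$. Order the times and condition successively, as in Kac's moment formula. By (C),
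$$\mathbb E\Big[\Big(\int_s^tf(X_r)\,dr\Big)^n\Bigm|\mathcal F_s\Big]\le\frac{n!\,(2K\Gamma(\beta))^n(t-s)^{n\beta}}{\Gamma(1+n\beta)}\le\big(Cn^\kappa(t-s)^\beta\big)^n.\tag{12}$$

*Step 2: spatial increments.* Let $f=\phi_\eta(\cdot-x-z)-\phi_\eta(\cdot-x)$, with $0<|z|\le1$. We use the splitting into a martingale and a drift that underlies stochastic sewing [8].

Divide $[s,t]$ into $N$ equal pieces, and let $A_k$ be the integral of $f(X_r)$ over the $k$th piece. By (C), the conditional mean of $A_k$ at the start of that piece has modulus at most
$$K|z|^\theta\int_0^1r^{-\kappa-\alpha\theta}\,dr=C|z|^\theta.$$
Take all norms conditionally on $\mathcal F_s$. By (12),
$$\big\|\max_k|A_k|\big\|_n\le Cn^\kappa N^{1/n-\beta},\qquad\Big\|\sum_k|A_k|\Big\|_n\le Cn^\kappa .$$
Apply Burkholder's inequality, whose constant is at most $n$, and use $\sum A_k^2\le\max|A_k|\sum|A_k|$. For every integer $n\ge2/\beta$ this gives
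$$\Big\|\int_s^tf(X_r)\,dr\Big\|_n\le Cn^2\big(N^{-\beta/4}+N|z|^\theta\big)\le Cn^2|z|^{2\gamma},$$
on choosing $N=\lceil|z|^{-\theta/2}\rceil$.

To integrate in $x$, use
$$\Big|\int_s^tf(X_r)\,dr\Big|^n\le n\int_s^t|f(X_r)|\,\Big|\int_r^tf(X_u)\,du\Big|^{n-1}dr .$$
Condition the last factor on $\mathcal F_r$, and note that $\int|f(X_r)|\,dx\le2$. Argue in the same way with $f=\phi_\eta(\cdot-x)$, using (12). We obtain, for every interval $I$,
$$\mathbb E|\Delta_zL^\eta(\cdot,I)|_n^n\le(Cn^2|z|^\gamma)^n,\qquad\mathbb E|L^\eta(\cdot,I)|_n^n\le(Cn^\kappa)^n.\tag{13}$$
These bounds also hold for each $X^J$. So Lemma 6 applies, and (13) passes to $L$.

*Step 3: the maximal local time.* Lemma 5 with $\rho=e^{-n}$ gives
$$\|L^*([0,1])\|_n\le Cn^\kappa+Cn^2e^{-\gamma n/4}\le C'n^\kappa.$$
The process $X^J$ still satisfies (C) after conditioning on an event in $\mathcal F_{\inf J}$. Hence $\mathbb E[Z_J^n\mid\mathcal F_{\inf J}]\le(C'n^\kappa)^n$. Expanding the exponential, we find $c_0>0$ such that
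$$\mathbb E\big[e^{c_0Z_J^{1/\kappa}}\mid\mathcal F_{\inf J}\big]\le2\qquad\text{for every interval }J.\tag{14}$$

For $c\le c_0/2$, put $Y_I=e^{cZ_I^{1/\kappa}}$. By orthogonality of martingale differences,
$$2^{-j}\sum_{I\in\mathcal D_j}\big(Y_I-\mathbb E[Y_I\mid\mathcal F_{\inf I}]\big)$$
has variance at most $2^{1-j}$. So it tends to $0$ a.s. This proves (3).

*Step 4: a supermartingale at each level.* Now fix $n$ so large that $\frac1{2n}+\frac{8d}{\gamma n}\le\frac\beta4$. Let $\Phi(u)=ue^{cu^{1/\kappa}}$. Its derivative is increasing and satisfies
$$e^{cu^{1/\kappa}}\le\Phi'(u)\le e^{c(1+1/\kappa)u^{1/\kappa}}.$$
Choose $c\le c_0/2$ so small that
$$\Phi'(u)^2\le e^{c_0u^{1/\kappa}},\qquad\big(u\Phi'(u)^2\big)^n\le Ce^{c_0u^{1/\kappa}}.\tag{15}$$

For $I=[a,b]\in\mathcal D_j$ and $h=2^{-j}$, put
$$D_I(x)=h^\beta\Phi\big(h^{-\beta}L(x,I)\big)-2L(x,I).$$
The chain rule gives
$$h^\beta\Phi\big(h^{-\beta}L^\eta(x,I)\big)=\int_a^b\phi_\eta(X_r-x)\,\Phi'\big(h^{-\beta}L^\eta(x,[r,b])\big)\,dr .$$
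The last factor is at most $\Phi'(Z_{[r,b]})$. By (14) and (15), its conditional mean given $\mathcal F_r$ is at most $2$. Let $\eta\to0$, using Fatou's lemma on the left and dominated convergence on the right. We get
$$\mathbb E[D_I(x)\mid\mathcal F_a]\le0.$$

Thus $F_j(x)=\big(\sum_{I\in\mathcal D_j}D_I(x)\big)^+$ is bounded by the modulus of the martingale sum $\sum_I(D_I(x)-\mathbb E[D_I(x)\mid\mathcal F_{\inf I}])$. Stein's inequality says that taking these conditional expectations is a bounded operation on $L^n(\Omega;\ell^2)$. Combined with Burkholder's inequality, it gives
$$\mathbb EF_j(x)^n\le C\,\mathbb E\Big(\sum_ID_I(x)^2\Big)^{n/2}.$$

*Step 5: uniformity in the level.* Since $|D_I(x)|\le2L(x,I)\Phi'(Z_I)$,
$$\sum_ID_I(x)^2\le4h^\beta L(x,1)\max_IZ_I\Phi'(Z_I)^2 .$$
By (14) and (15), the $n$th moment of the maximum is at most $C/h$. Also $\int L(x,1)^{n/2}dx\le L^*([0,1])^{n/2-1}$. The Cauchy–Schwarz inequality gives
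$$\mathbb E|F_j|_n^n\le Ch^{(\beta n-1)/2}.$$
Moreover,
$$\operatorname{osc}_\rho F_j\le3\sum_I\Phi'(Z_I)\operatorname{osc}_\rho L(\cdot,I).$$
By (13)–(15) and Lemma 5, this has mean at most $Ch^{-1}\rho^{\gamma/4}$. Lemma 5 with $\rho=h^{8/\gamma}$ now yields
$$\mathbb E|F_j|_\infty\le Ch^{\frac\beta2-\frac1{2n}-\frac{8d}{\gamma n}}+Ch\le Ch^{\beta/4}.$$
This is summable in $j$, which proves (4).

Finally, $\max(u^{p-1},u^p)\le(Cp^\kappa)^pe^{cu^{1/\kappa}}$ for all $u\ge0$ and $p\ge1$. So (3), (4) and (6) imply (5). ∎

The growth $p^\kappa$ in (5) cannot be improved in general. Taking $p=\log(1/h)$ recovers the modulus $h^\beta\log^\kappa(1/h)$, which is exact for Brownian local time [9].

### Stochastic heat systems

Let $d\le3$, and let $u$ solve
$$\partial_tu=\partial_y^2u+b(u)+\sigma(u)\dot W$$
on $[0,1]$, with Neumann boundary conditions and a $d$-dimensional space-time white noise. As in [1, 2], assume that $b$ and $\sigma$ are smooth and bounded with all their derivatives, and that $\sigma$ is uniformly elliptic. We check that $X_t=u(t,y)$ satisfies (C) with $\alpha=1/4$ and $\theta=1$.

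By the Markov property, it suffices to bound the density of $t^{-1/4}u(t,y)$ in $C^1$, uniformly over $t\le1$ and continuous initial conditions. We follow the standard Malliavin estimates of [10, 11].

The solution is Malliavin smooth, and its derivatives solve the differentiated mild equation. The initial condition enters those equations only through the arguments of the bounded coefficients. The Green kernel satisfies $\int G_r(y,z)^2dz\asymp r^{-1/2}$ for $r\le1$.

Let $\mathcal H$ be the Hilbert space of the noise, and put
$$a_k(t)=\sup_y\|D^ku(t,y)\|^2_{L^q(\Omega;\mathcal H^{\otimes k})}.$$
Burkholder's inequality and induction on $k$, for all $q\ge2$ at once, give
$$a_k(t)\le Ct^{1/2}+C\int_0^t(t-r)^{-1/2}a_k(r)\,dr .$$
Hence $a_k(t)\le Ct^{1/2}$ by Gronwall's lemma.

For $\varepsilon\le t$, the same argument bounds by $C\varepsilon^{1/4}$ the norm of the first derivative with respect to the noise on $[t-\varepsilon,t]$. Inserting this bound into the equation for $Du$ gives, on that time interval,
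$$D_{r,z}u(t,y)=G_{t-r}(y,z)\sigma(u(r,z))+R_{r,z},\qquad\|R\|_{L^q(\Omega;\mathcal H)}\le C\varepsilon^{1/2}.$$
By ellipticity, the least eigenvalue $\Lambda$ of the Malliavin matrix satisfies $\Lambda^{1/2}\ge c\varepsilon^{1/4}-|R|_{\mathcal H}$. Thus $\mathbb P(\Lambda<c'\varepsilon^{1/2})\le C_q\varepsilon^{q/4}$ for all $\varepsilon\le t$.

It follows that $t^{-1/4}(u(t,y)-\mathbb Eu(t,y))$ is uniformly bounded in every $\mathbb D^{k,q}$, and its inverse Malliavin matrix is uniformly bounded in every $L^q$. Integration by parts [12, §2.1] bounds the $C^1$ norm of the density in terms of finitely many of these norms. This proves (C).

## 6. Proof of Theorem 4

### Pathwise inequalities and part (a)

Let $X$ be continuous, with jointly continuous local time. Put
$$\mu(x,h)=h^{-\kappa}\big|\{r\in[0,1-h]:x\in X([r,r+h])\}\big|,$$
$$A(h)=\int\mu(x,h)\,dx=h^{-\kappa}\int_0^{1-h}|X([r,r+h])|\,dr .$$
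The occupation formula gives $h\le L^*([r,r+h])\,|X([r,r+h])|$. Take square roots, integrate in $r$, and apply the Cauchy–Schwarz inequality. This gives
$$U_1(h)\,A(h)\ge(1-h)^2.\tag{16}$$

Next, $hL(x,[h,1-h])\le\int_0^{1-h}L(x,[r,r+h])\,dr$. The integrand vanishes unless $x\in X([r,r+h])$. Since $1-s_p=\kappa(1-1/p)$, Hölder's inequality gives
$$V_p(x,h)\,\mu(x,h)^{1-1/p}\ge L(x,[h,1-h]).\tag{17}$$

Under (H), Kolmogorov's criterion applied to $X^J$ gives $\mathbb E(\operatorname{diam}X(J))^d\le C|J|^\kappa$, because $p_0>1/\alpha>d$. So $\mathbb EA(h)\le C$. By Fatou's lemma, almost surely $\liminf_jA(2^{-j})<\infty$, and $\liminf_j\mu(x,2^{-j})<\infty$ for a.e. $x$. Part (a) now follows from (16) and (17).

### Part (b)

We damp a Gaussian Faber–Schauder series on randomly placed windows of scales. Any given scale is unlikely to be damped, but infinitely many scales are damped.

*Construction.* Put
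$$b_n=1+\max_{j\le2^{n+1}}\log_2w(j),\qquad a_n=\sqrt{nb_n}.$$
Then $a_n\ge\sqrt n$, $a_n=o(n)$ and $b_n=o(a_n)$.

For $n\ge4$, let $j_n$ be uniform on the integers of $[2^n+n,\,2^{n+1}-n)$. Set $\sigma_i=2^{-a_n}$ if $|i-j_n|\le n$, and $\sigma_i=1$ if $i$ lies in none of these disjoint windows. For $2^n\le i<2^{n+1}$,
$$\mathbb E\sigma_i^{-q}\le1+2^{qa_n}\frac{2n+1}{2^n-2n}.$$
Hence
$$\sup_i\mathbb E\sigma_i^{-q}<\infty\qquad\text{for every }q>0.\tag{18}$$

Let $\Lambda_I$ be the tent function of height $1$ on $I$. Let $G$ and the $G_I$ be independent standard Gaussian vectors in $\mathbb R^d$, independent of $\sigma=(\sigma_i)$. Define
$$X_t=tG+\sum_{i\ge0}\sigma_i2^{-i\alpha}\sum_{I\in\mathcal D_i}G_I\Lambda_I(t).$$
The series converges uniformly a.s., and $X_0=0$.

*Oscillations.* Let $J$ be any interval of length $2^{-j}$. Conditionally on $\sigma$, the oscillation on $J$ of the $i$th layer has $L^q$ norm at most $C_q\sigma_i2^{-i\alpha}2^{i-j}$ if $i\le j$. It is at most $C_q\sigma_i2^{-i\alpha}\sqrt{i-j}$ if $i>j$. With $c=\frac12\min(\alpha,1-\alpha)$, this gives
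$$\mathbb E\big[(\operatorname{diam}X(J))^q\mid\sigma\big]^{1/q}\le C_q2^{-j\alpha}\Big(2^{-cj}+\sum_i\sigma_i2^{-c|i-j|}\Big).\tag{19}$$
Since $\sigma_i\le1$, (H) holds for every $p_0$.

*The process is $\alpha$-LND.* Let $0=t_0<t_1<\dots<t_M\le1$ and $v_1,\dots,v_M\in\mathbb R^d$. Put
$$\Theta=\sum_{l=1}^Mv_l\cdot(X_{t_l}-X_{t_{l-1}}),\qquad\mathcal L(f)=\sum_{l=1}^M\big(f(t_l)-f(t_{l-1})\big)v_l,$$
where $f$ is a scalar function. Given $\sigma$, the variable $\Theta$ is centred Gaussian with variance
$$\mathsf v=|\mathcal L(\mathrm{id})|^2+\sum_i\sigma_i^22^{-2i\alpha}\sum_{I\in\mathcal D_i}|\mathcal L(\Lambda_I)|^2 .$$

Fix $l$, and choose a dyadic interval $J\subset[t_{l-1},t_l]$ of length $2^{-j}\ge g_l/4$. Let $f$ be the continuous function that is $0$ to the left of $J$, affine on $J$, and $1$ to the right of $J$. Then $\mathcal L(f)=v_l$. The Faber–Schauder expansion of $f$ is
$$f=\mathrm{id}+\tfrac12\sum_{i<j}\pm\Lambda_{I_i},$$
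where $I_i\in\mathcal D_i$ is the ancestor of $J$. By the Cauchy–Schwarz inequality,
$$g_l^{2\alpha}|v_l|^2\le\mathsf v\,R_l,\qquad R_l=g_l^{2\alpha}\Big(1+\sum_{i<j}2^{2i\alpha}\sigma_i^{-2}\Big).$$
By (18) and Minkowski's inequality, every moment of $R_l$ is bounded independently of the times.

Put $B^2=\sum_lg_l^{2\alpha}|v_l|^2$. Then $\mathsf v\ge B^2/\sum_lR_l$, so
$$|\mathbb Ee^{i\Theta}|=\mathbb Ee^{-\mathsf v/2}\le C_{q,M}B^{-q}\qquad\text{for every }q\ge0 .$$
Each $g_l^\alpha|v_{l,k}|$ is at most $B$. Taking $q=\sum_{l,k}n_{l,k}$ gives the $\alpha$-LND inequality for arbitrary exponents $n_{l,k}$. In particular, $X$ has a jointly continuous local time, by Theorem 1.

*Failure of the endpoint.* Put $h_n=2^{-j_n}$, which is determined by $\sigma$. At $j=j_n$, the bracket in (19) is at most $C(2^{-a_n}+2^{-cn})\le C'2^{-a_n}$. Hence $\mathbb EA(h_n)\le C2^{-da_n}$, and
$$\mathbb E\int\sum_n2^{da_n/2}\mu(x,h_n)\,dx=\sum_n2^{da_n/2}\,\mathbb EA(h_n)<\infty .$$
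Almost surely, therefore, $A(h_n)\le2^{-da_n/2}$ for large $n$. Likewise, for a.e. $x$, $\mu(x,h_n)\le2^{-da_n/2}$ for large $n$. By (16) and (17), for large $n$,
$$U_1(h_n)\ge\tfrac14\,2^{da_n/2},\qquad V_p(x,h_n)\ge L(x,[h_n,1-h_n])\,2^{(1-1/p)da_n/2}.$$
Since $w(j_n)\le2^{b_n}$ and $b_n=o(a_n)$, part (b) follows. ∎

**Remark.** The path irregularity theorem [1, Theorem 1.4] was deduced from (1). It remains true, and needs only (N). By the case $M=2$, the variables $h^{-\alpha}(X_{t+h}-X_t)$ have uniformly bounded densities for small $h$. Jensen's inequality then gives
$$\mathbb E\big(h^{-\alpha}\|X_{\cdot+h}-X_\cdot\|_{L^1[0,1-h]}\big)^{-1/2}\le C .$$
By Fatou's lemma, almost surely $\limsup_{h\to0}h^{-\alpha}\|X_{\cdot+h}-X_\cdot\|_{L^p[0,1-h]}>0$ for every $p\ge1$.
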